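\documentclass[aps,prx,twocolumn,nofootinbib,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\Pe}{P_{e,\mathrm{opt}}^{(M)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Sample complexity of hypothesis testing between quantum state designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampling a quantum ensemble returns a random component and a label whose only role is to mark repetitions. For two uniform pure-state $t$-designs on $\mathbb C^d$ accessed in this way, the largest Chernoff exponent is known to be of order $t^{-2}$, and $\Omega(t^2)$ samples are known to be necessary. We show that the sample complexity is far larger and determine its order. For fixed $d$, every pair of $t$-designs requires $\Omega(t^{2d}\log\log t/\log^2t)$ samples, and some pairs can be distinguished with that many. More generally, we give matching bounds for designs of any size $N$ up to exponential in $t$. The converse allows arbitrary collective measurements. It rests on an approximate logarithm of the permutation-averaged state. The matching test measures each label separately and extracts high moments from the fluctuations of detector counts. If the tester may instead choose the labels, the complexity drops to $\Theta(t^2)$.
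\end{abstract}

\maketitle

State designs are finite ensembles that imitate Haar-random states up to a given moment~\cite{AE}. They serve as models of randomness in quantum information and as benchmarks for the projected ensembles of many-body dynamics~\cite{HoChoi,Cotler}. Two different $t$-designs agree in all moments of order at most $t$, so telling them apart is a basic example of a task that depends on the fine structure of an ensemble.

Yao and Zhuang~\cite{YZ} formulated hypothesis testing between ensembles whose labels have no intrinsic meaning. For uniform pure-state $t$-designs in fixed dimension, they proved that the best Chernoff exponent is $\Theta(t^{-2})$ and that a fixed error probability needs $\Omega(t^2)$ samples. Their converse reveals the hidden correspondence between labels and states to the tester. It therefore leaves open how much the absence of this correspondence costs. For the related task of estimating distances between $N$-state ensembles, Yao, Li, Chen and Zhuang~\cite{YLCZ} proved lower bounds that are at most linear in $N$, including the sharp rate $N^{1-1/k}$ for moments of fixed order $k$. Their moment-matching arguments bound the probability that some label occurs too often. Such arguments give nothing once every label occurs more than $t$ times, which is the regime that matters here.

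The problem has several classical relatives. Logarithmic savings from moment matching are familiar in the estimation of symmetric properties~\cite{VV}. Randomly permuted product distributions have been studied by Han and Niles-Weed~\cite{HNW} and by Liang and Han~\cite{LH}. The general bounds of Ref.~\cite{HNW} grow exponentially with a channel capacity, whose analogue here is a power of $t$, so we need a different method. For randomly perturbed lattices, it is known that a deleted point can be hard to detect~\cite{PS}, that Bragg peaks identify the lattice~\cite{Yakir}, and that higher correlations can reveal order that pair statistics hide~\cite{KKT}.

In this work, we determine the sample complexity of testing between designs up to constant factors. Minimized over all pairs of $t$-designs on $\mathbb C^d$, it is
\begin{equation}
\Theta_d\!\left(\frac{t^{2d}\log\log t}{\log^2t}\right).
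\label{eq:headline}
\end{equation}
This improves the bound of Ref.~\cite{YZ} by a factor $t^{2d-2-o(1)}$. Already for qubits, the answer is $t^{4-o(1)}$ rather than $t^2$. We also find the dependence on the size of the designs, and we show that $t^2$ is the correct order when the tester controls the labels.

{\em Ensembles and the sampled state.---}
Fix $d\ge2$. Let $\PP$ be the manifold of pure states on $\mathbb C^d$, viewed as rank-one projectors. It has real dimension $D:=2(d-1)$ and Fubini--Study distance $\theta(x,y):=\arccos\sqrt{\Tr xy}$. Under hypothesis $H_h$, which has prior $\eta_h>0$, the ensemble is $\cE_h=\{(1/N,x_i^{(h)})\}_{i=1}^N$ with distinct $x_i^{(h)}\in\PP$. Throughout, both ensembles are $t$-designs: the average of $x^{\otimes t}$ over either one equals its Haar average.

We use the random-access model of Ref.~\cite{YZ}. The tester receives $M$ independent samples and learns the partition $\Pi$ of the samples into groups with equal labels. The unnormalized state for a given $\Pi$ is
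\begin{equation}
\Omega_{h,\Pi}=N^{-M}\sum_{\mathbf i:\,\operatorname{eq}(\mathbf i)=\Pi}\ \bigotimes_{k=1}^Mx^{(h)}_{i_k},
\end{equation}
where $\operatorname{eq}(\mathbf i)$ is the equality pattern of $\mathbf i\in[N]^M$. The least Bayes error is~\cite{YZ}
\begin{equation}
\Pe=\frac12\Big[1-\sum_\Pi\|\eta_0\Omega_{0,\Pi}-\eta_1\Omega_{1,\Pi}\|_1\Big].
\label{eq:bayes}
\end{equation}
We write $M_\epsilon$ for the least $M$ with $\Pe\le\epsilon$.

Equivalently, a hidden and uniformly random bijection assigns the $N$ states to $N$ labels, and each sample picks a uniform label. A tester who holds exactly $n$ copies for each label of a configuration $Z=(z_1,\dots,z_N)$ holds the state
\begin{equation}
\Sigma_Z:=\frac1{N!}\sum_{\pi\in S_N}\bigotimes_{i=1}^Nz_{\pi(i)}^{\otimes n}.
\label{eq:Sigma}
\end{equation}
We will show that the critical number of copies per label is of order
\begin{equation}
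n_\star:=\frac{t^2\Lambda}{\log^2N},\qquad
\Lambda:=\log\frac{N\log N}{t^{D}}.
\label{eq:nstar}
\end{equation}
Every $t$-design has $N=\Omega_d(t^D)$, so $\Lambda\to\infty$ as $t\to\infty$.

{\em Limits on testing between designs.---}
Our first result applies to every pair of designs (see Appendix~\ref{app:converse} for a proof).

\begin{theorem}[Converse for testing between $t$-designs]
\label{thm:converse}
For each $d\ge2$ there are $c_0,c_1>0$ such that the following holds for all sufficiently large $t$. For any two $t$-designs of size $N\le e^{c_0t}$ and any $M\le c_1Nn_\star$,
\begin{equation}
\Pe\ge\min\{\eta_0,\eta_1\}\,(1-2/N).
\end{equation}
\end{theorem}

The proof has three steps. First, any two $t$-designs are joined by a short chain of $\tau$-designs with $\tau$ proportional to $t$. Second, $\Sigma_Z$ is the product of the factors $\omega(z_i):=z_i^{\otimes n}$ in a commutative normed algebra. In this algebra, $\Sigma_Z$ can be divided by $\omega(z)$ with very small error, even for complex $z$. Third, this division turns the formal expression $\Sigma_Z\log\omega(z)$ into a function of $z$ that is close to a polynomial of degree $\tau$. The first-order change of $\Sigma_Z$ along the chain is then the change in the sum of a polynomial over a design, which is zero.

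{\em A test that attains the limit.---}
A matching upper bound needs a separation between the ensembles, since distinct designs can be arbitrarily close. Define
\begin{equation}
W_1(\cE_0,\cE_1):=\min_{\pi\in S_N}\frac1N\sum_{i=1}^N\theta\big(x_i^{(0)},x_{\pi(i)}^{(1)}\big).
\end{equation}
Any two $t$-designs have $W_1=O_d(1/t)$ by Lemma~\ref{lem:transport}. The converse is attained whenever $W_1$ has this largest possible order (see Appendix~\ref{app:achieve} for a proof).

\begin{theorem}[Achievability]
\label{thm:achieve}
For each $d\ge2$ and $\kappa>0$ there is $C>0$ such that the following holds for all sufficiently large $t$. For any two $t$-designs of size $N\le e^{c_0t}$ with $W_1\ge\kappa/t$, and any $M\ge CNn_\star$,
\begin{equation}
\Pe\le2/N.
\end{equation}
Moreover, there are $\kappa_d,C_d>0$ such that pairs with $W_1\ge\kappa_d/t$ exist for every $N\ge C_dt^D$.
\end{theorem}

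The test measures the $n$ copies of each label with a fixed array of detectors. The detector at $o\in\PP$ clicks with probability $\frac12(\Tr ox)^n$ on the state $x$. Its mean number of clicks depends only on the ensemble moment of order $n$. The full distribution of that number, however, determines the power sums $\sum_i(\Tr ox_i)^{nj}$, and so it gives access to the moment of order $nj$.

This explains the form of $n_\star$. At order $nj$ the designs differ by at least $e^{-O(t^2/(nj))}$, and extracting the $j$-th power sum costs a factor $e^{O(j\Lambda)}$. Averaging over the detectors compensates for losses that are a small power of $N$. The choices $j\asymp\log N/\Lambda$ and $nj\asymp t^2/\log N$ then give $n\asymp n_\star$.

For pairs with $W_1\ge\kappa/t$ and $N\le e^{c_0t}$, and for any fixed $0<\epsilon<\min\{\eta_0,\eta_1\}$, the two theorems give
\begin{equation}
M_\epsilon=\Theta_{d,\kappa}\!\left(\frac{Nt^2\log(Nt^{-D}\log N)}{\log^2N}\right).
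\label{eq:general}
\end{equation}
For example, $M_\epsilon\asymp Nt^2/\log t$ when $N\asymp t^{D+a}$ for a fixed $a>0$. Optimizing over the size gives our main statement, in which $N$ is unrestricted (see Appendix~\ref{app:cor} for a proof).

\begin{corollary}[Optimal sample complexity]
\label{cor:main}
Fix $d\ge2$, the priors, and $0<\epsilon<\min\{\eta_0,\eta_1\}$. As $t\to\infty$, the minimum of $M_\epsilon$ over all pairs of uniform pure-state $t$-designs of equal size is $\Theta_d(t^{2d}\log\log t/\log^2t)$.
\end{corollary}

{\em Controlled access.---}
Reference~\cite{YZ} also describes a model in which the tester decides how many copies to request for each label, while the bijection stays hidden. Here the earlier bound has the right order (see Appendix~\ref{app:cor} for a proof).

\begin{corollary}[Controlled access]
\label{cor:controlled}
In the setting of Corollary~\ref{cor:main} with controlled access, the minimum number of samples is $\Theta_{d,\epsilon,\eta_0}(t^2)$.
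\end{corollary}

{\em Discussions.---}
The Chernoff exponent $E$ does not predict the cost of testing between designs. For uniform pure-state ensembles, $1-e^{-E}$ is the least average of $\sin^2\theta$ over matchings~\cite{YZ}. The pairs in Theorem~\ref{thm:achieve} therefore have $E=\Theta(t^{-2})$, yet their error stays near that of a blind guess until $M$ is of order $Nn_\star\gg1/E$. It then falls to $2/N$ within a constant factor in $M$.

Our results concern fixed $d$ and large $t$. We have not determined the constant in Eq.~\eqref{eq:headline}, its growth with $d$, or the analogue of Eq.~\eqref{eq:general} for $N>e^{c_0t}$. The converse uses the vanishing of the first cohomology of $\PP$. Ensembles confined to a circle of states are thus outside its scope.

\clearpage
\onecolumngrid
\appendix

\section{Geometry of state designs}
\label{app:geometry}

\paragraph{\textbf{Notation and standard facts.}}
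The letters $c,C$ denote positive constants that depend only on $d$ and may change between occurrences. Constants with subscripts are fixed. We always take $t$ sufficiently large. Integrals and $L^p$ norms on $\PP$ refer to the Haar probability measure $\vol$. A ball $B(x,r)$ has volume $\sin^Dr$ for $r\le\pi/2$. A \emph{configuration} is a list $Z=(z_1,\dots,z_N)$ in $\PP$, with repetitions allowed, and $\mu_Z$ is its empirical measure. The distance between two configurations is $\max_i\theta(z_i,z_i')$.

Give $\mathfrak{su}(d)$ the norm $|v|^2=\frac12\Tr v^\dagger v$ and an orthonormal basis $T_1,\dots,T_g$, where $g=d^2-1$. Write $h\cdot x=hxh^{-1}$. Then $\theta(x,y)=\min\{|v|:e^v\cdot x=y\}$, and the eigenvalues of $iv$ lie in an interval of length $2|v|$. Set $L_vf(x)=\partial_sf(e^{sv}\cdot x)|_{s=0}$ and $L_a=L_{T_a}$. The $L_a$ are skew-adjoint, and $-\sum_aL_a^2$ is the Laplacian. Its eigenspaces $\mathcal H_\ell$ have eigenvalues $\lambda_\ell=4\ell(\ell+d-1)$ and are preserved by every $L_a$.

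Let $\cP_u$ be the space of real polynomials $x\mapsto\Tr(Ax^{\otimes u})$. It equals $\bigoplus_{\ell\le u}\mathcal H_\ell$, and we write $P_{\le u}$ and $P_{>u}$ for the projections onto it and its complement. A configuration is a $u$-design exactly when $\mu_Z(p)=\int p$ for all $p\in\cP_u$.

For $p\in\cP_u$, the function $s\mapsto p(e^{sv}\cdot x)$ is a trigonometric sum with frequencies of modulus at most $2u|v|$. Bernstein's interpolation formula~\cite{Boas} writes its derivative as a combination of its translates, with coefficients of total modulus $2u|v|$. Hence
\begin{equation}
\|L_vp\|_1\le2u|v|\,\|p\|_1,\qquad\|L_vp\|_\infty\le2u|v|\,\|p\|_\infty.
\label{eq:bernstein}
\end{equation}
Expanding $p(e^v\cdot x)=\sum_kL_v^kp(x)/k!$ in the basis $T_a$ then gives
\begin{equation}
\int\sup_{y\in B(x,\delta)}|p(y)-p(x)|\,dx\le(e^{2gu\delta}-1)\|p\|_1.
\label{eq:osc}
\end{equation}

We also use a Jackson kernel. With $w=\lfloor u/(D+1)\rfloor+1$, let $K_u(x,y)$ be the multiple of $(\sin w\theta/\sin\theta)^{2D+2}$, $\theta=\theta(x,y)$, that has $\int K_u(x,y)\,dy=1$. It is a polynomial of degree at most $u$ in $\cos^2\theta=\Tr xy$, so it lies in $\cP_u$ in each variable. Elementary bounds on the sine give
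\begin{equation}
0\le K_u\le Cu^D(1+u\theta)^{-2D-2},\qquad K_u\ge cu^D\ \text{ for }\theta\le1/u,\qquad
\int_{\theta\ge s}\theta K_u\,dy\le\frac Cu(1+us)^{-D-1}.
\label{eq:jackson}
\end{equation}

\paragraph{\textbf{Designs are uniformly spread.}}
Call $Z$ \emph{$\delta$-uniform} if $\mu_Z$ and $\vol$ have a coupling supported on $\{\theta\le\delta\}$. Transport bounds of order $1/t$ for spherical designs appear in Refs.~\cite{GT,BC}. We prove the form that we need by a marriage argument in the style of Laczkovich~\cite{Lacz}. Couplings of designs through nonnegative polynomials were used in Ref.~\cite{YZ}.

\begin{lemma}
\label{lem:transport}
Let $Z$ be a $t$-design of size $N$.
\begin{enumerate}
\item[(a)] $\mu_Z(B(y,r))\le Cr^D$ for all $y$ and all $r\ge1/t$. In particular, $N\ge ct^D$.
\item[(b)] $Z$ is $(C_1/t)$-uniform, with $C_1$ depending only on $d$.
\item[(c)] Any two $t$-designs of size $N$ can be ordered so that their distance is at most $2C_1/t$.
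\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_Z$. The design property gives $\int K_t(x,y)\mu(dx)=1$ for every $y$. By Eq.~\eqref{eq:jackson}, $\mu(B(y,1/t))\le Ct^{-D}$, and (a) follows by covering. Summing (a) over dyadic annuli shows that points outside $B(y,C/t)$ contribute at most $1/2$ to this integral when $C$ is large. Thus $\mu(B(y,C/t))\ge ct^{-D}$, and packing gives
\begin{equation}
\mu(B(y,r))\ge cr^D\qquad(C/t\le r\le1).
\label{eq:lowerdensity}
\end{equation}

For (b), let $r=b/t$ with $b$ a large constant, and let $A$ be a nonempty subset of the support of $\mu$. Put $f=\theta(\cdot,A)$ and $\chi=\min\{1,(2-f/r)_+\}$. Choose a maximal $r$-separated subset $y_1,\dots,y_J$ of the shell $A'=\{r\le f\le2r\}$. If $\chi(x)\ne\chi(y)$, the geodesic from $x$ to $y$ meets $A'$, so $\theta(x,y)\ge\theta(x,A')$. The measure $K_t(x,y)\mu(dx)dy$ couples $\mu$ and $\vol$, and $\chi$ is $(1/r)$-Lipschitz. By Eq.~\eqref{eq:jackson} and (a),
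\[
\Big|\mu(\chi)-\int\chi\Big|\le\frac C{rt}\int\big(1+t\theta(x,A')\big)^{-D-1}\mu(dx)
\le\frac Cb\sum_{l=1}^J\int\Big(1+\frac{\theta(x,y_l)}r\Big)^{-D-1}\mu(dx)\le\frac CbJr^D.
\]
The balls $B(y_l,r/4)$ are disjoint and lie in $\{0<f<3r\}$. On each of them, either $\chi\ge1/4$ throughout or $1-\chi\ge1/4$ throughout. Equation~\eqref{eq:lowerdensity} therefore gives
\[
[\mu(\chi)-\mu(A)]+\Big[\vol\{f\le3r\}-\int\chi\Big]\ge cJr^D.
\]
For large $b$, these two estimates imply $\mu(A)\le\vol\{f\le3r\}$ for every $A$. By Strassen's theorem~\cite{Strassen}, this condition yields a coupling supported on $\{\theta\le3r\}$.

For (c), glue the two couplings along $\vol$. The result is a doubly stochastic matrix supported on pairs at distance at most $2C_1/t$, and Birkhoff's theorem gives a permutation in its support.
\end{proof}

\paragraph{\textbf{Chains of designs.}}
For $p\in\cP_\tau$ define $\|p\|_*=\sum_a\|L_ap\|_1$, which vanishes only on constants. The \emph{defect} of a configuration is
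\[
\dft(Z):=\sup\Big\{\Big|\mu_Z(p)-\int p\Big|:p\in\cP_\tau,\ \|p\|_*\le1\Big\}.
\]
Suppose that $Z$ is $\delta$-uniform, that $|v_i|\le\delta'$ for all $i$, and that $e^{2g\tau(\delta+\delta')}\le3/2$. Apply Eq.~\eqref{eq:osc} to $L_ap$ and to $L_aL_bp$, and use Eq.~\eqref{eq:bernstein} and Taylor's theorem. This gives
\begin{align}
\frac1N\sum_{i,a}|L_ap(z_i)|&\ge\tfrac12\|p\|_*,\label{eq:MZ}\\
\frac1N\sum_i\big|p(e^{v_i}\cdot z_i)-p(z_i)-L_{v_i}p(z_i)\big|&\le2g\tau\delta'^2\|p\|_*.\label{eq:taylor}
\end{align}
Gradient inequalities such as Eq.~\eqref{eq:MZ} underlie the construction of optimal spherical designs~\cite{BRV}. We use them in a Newton iteration.

\begin{lemma}
\label{lem:newton}
There are $c_2,C_2>0$ with the following property. If $Z$ is $(c_2/\tau)$-uniform and $\dft(Z)\le c_2/\tau$, then some $\tau$-design lies within distance $C_2\dft(Z)$ of $Z$.
\end{lemma}

\begin{proof}
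By Eq.~\eqref{eq:MZ}, the linear functional $(L_ap(z_i))_{i,a}\mapsto\int p-\mu_Z(p)$ is well defined. Its norm with respect to $N^{-1}\sum_{i,a}|\cdot|$ is at most $2\dft(Z)$. The Hahn--Banach theorem gives $v_i$ with $|v_i|\le2\sqrt g\dft(Z)$ and
\[
\frac1N\sum_iL_{v_i}p(z_i)=\int p-\mu_Z(p)\qquad(p\in\cP_\tau).
\]
By Eq.~\eqref{eq:taylor}, the configuration $(e^{v_i}\cdot z_i)_i$ has defect at most $8g^2\tau\dft(Z)^2$. This is at most $\dft(Z)/2$ if $c_2$ is small. On iterating, the total displacement is at most $4\sqrt g\dft(Z)$. For small $c_2$, Eqs.~\eqref{eq:MZ} and~\eqref{eq:taylor} thus remain valid at every step. The iterates converge to a configuration with zero defect.
\end{proof}

\begin{lemma}
\label{lem:chain}
Let $\tau=\lfloor c_3t\rfloor$, where $c_3>0$ is small enough that $10C_1/t\le c_2/\tau$ and small in terms of $d$. Order two $t$-designs as in Lemma~\ref{lem:transport}(c), and put $\delta_0=2C_1/t$. For every $l\ge0$, they are joined by a chain of $2^l$ steps, each of length at most $2^{1-l}\delta_0$, whose members are all $(5C_1/t)$-uniform $\tau$-designs.
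\end{lemma}

\begin{proof}
We use induction on $l$. Let $Z,Z'$ be consecutive members at distance at most $\delta_l$, and let $W$ consist of the geodesic midpoints. Then $z_i=e^{-v_i}\cdot w_i$ and $z_i'=e^{v_i}\cdot w_i$ with $|v_i|\le\delta_l/2$. Adding Eq.~\eqref{eq:taylor} for $v_i$ and for $-v_i$ gives $\dft(W)\le C\tau\delta_l^2$. Lemma~\ref{lem:newton} provides a $\tau$-design within
\[
\delta_{l+1}:=\tfrac12\delta_l(1+C\tau\delta_l)
\]
of both $Z$ and $Z'$. If $\delta_i\le2^{1-i}\delta_0$ for all $i\le l$, then $2^{l+1}\delta_{l+1}\le\delta_0e^{4C\tau\delta_0}\le2\delta_0$ for small $c_3$. Every member of the new chain is within $2\delta_0$ of the first design, so it is $(5C_1/t)$-uniform.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}
\label{app:converse}

\paragraph{\textbf{Parameters.}}
Since $N\ge ct^D$, we have $\Lambda\to\infty$, $\Lambda\le2\log N$ and $\log N\le Ce^\Lambda$. We also have, for $N\le e^{c_0t}$,
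\begin{equation}
n_\star\ge\frac{\log N}{2c_0^2}.
\label{eq:nlarge}
\end{equation}
Indeed, if $N\le t^{2D}$ then $n_\star/\log N\to\infty$, and otherwise $\Lambda\ge\frac12\log N$.

Take $\tau$ from Lemma~\ref{lem:chain}, and set
\begin{gather*}
n=\lfloor c_*n_\star\rfloor,\qquad q=\lfloor e^{\Lambda/(D+2)}\rfloor,\qquad j=\lceil C_3\log N\rceil,\qquad k=2gj,\qquad\gamma=4^{-k},\\
R_0=\sqrt{\frac{\log q}n},\qquad R=\frac{R_0}{36},\qquad r=\frac{R_0}{2e^9\log q}.
\end{gather*}
The constant $C_3$ is fixed in Lemma~\ref{lem:potential} and depends only on $d$. We next choose $c_*\le1$ small, and then $c_0$ small. Because $\log q\asymp\Lambda$, we have
\[
R\ge\frac{c\log N}{t\sqrt{c_*}},\qquad r\ge\frac{c\log N}{t\Lambda\sqrt{c_*}}.
\]
Together with Eq.~\eqref{eq:nlarge} and $D\ge2$, our choices thus ensure
\begin{equation}
8\log N\le n\le t^2,\qquad\tau R\ge28egj,\qquad r\ge\frac{40C_1}t,\qquad Nr^D\ge\frac{c\,e^\Lambda\log N}{\Lambda^2}.
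\label{eq:params}
\end{equation}
In particular $R_0\le1$. The quantities $t$, $n$, $q$ and $1/R$ are all at most $N^C$, with $C$ independent of $C_3$ and $c_*$.

\paragraph{\textbf{The symmetric algebra.}}
A register is a copy of $(\mathbb C^d)^{\otimes n}$. Let $A$ and $A'$ be operators on $m$ and $m'$ registers that are invariant under permuting the registers. In this appendix, $AA'$ denotes the average of $A\otimes A'$ over all permutations of the $m+m'$ registers. This product is commutative and associative, and $\|AA'\|_1\le\|A\|_1\|A'\|_1$. With $\omega(z)=z^{\otimes n}$, Eq.~\eqref{eq:Sigma} becomes
\[
\Sigma_Z=\prod_i\omega(z_i).
\]
We define $\Sigma_S$ in the same way for any sublist $S$ of $Z$.

A \emph{complex point} is a matrix $z=e^{\zeta_lv_l}\cdots e^{\zeta_1v_1}\cdot x$ with $x\in\PP$, unit vectors $v_i\in\mathfrak{su}(d)$, and $\zeta_i\in\mathbb C$. We call $\sum_i|\zeta_i|$ the length of this representation and $y=\sum_i|\operatorname{Im}\zeta_i|$ its height. Let $\cB(o,R)$ be the set of complex points reached from $x=o$ with length at most $R$. It contains the real ball $B(o,R)$.

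The product $h$ of the exponentials has condition number at most $e^{2y}$. The Kantorovich inequality therefore gives
\[
\|z\|_1=\big[\Tr(xh^\dagger h)\,\Tr(x(h^\dagger h)^{-1})\big]^{1/2}\le\cosh2y\le e^{2y^2}.
\]
So $\|\omega(z)\|_1\le q^8$ when the height is at most $2R_0$. Cauchy's estimate on a circle of radius $n^{-1/2}\le R_0$ shows that, for unit $w$,
\begin{equation}
\|L_w\omega(z)\|_1\le\sqrt n\,q^8\qquad\text{if the height of $z$ is at most }R_0.
\label{eq:complexbound}
\end{equation}
At real points we have the sharper bound $\|L_w(x^{\otimes s})\|_1\le2\sqrt s$, because the squared speed of a product of pure states is the sum of the squared speeds of its factors.

\paragraph{\textbf{Hiding one state among many.}}
Call a list $S$ \emph{rich} if every $x\in\PP$ is within distance $r$ of a point $x'$ such that $B(x',1/(q\sqrt n))$ contains at least $q$ members of $S$. The next lemma says that a rich list masks the position of one further state. Classical results of this kind are the deletion tolerance of Ref.~\cite{PS} and the bound on neighboring mixtures in Ref.~\cite{HNW}. We need a quantum version that holds at complex points.

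\begin{lemma}
\label{lem:absorb}
If $S$ is rich, then $\|\Sigma_S[\omega(z)-\omega(o)]\|_1\le1/8$ for all $o\in\PP$ and $z\in\cB(o,R)$.
\end{lemma}

\begin{proof}
For unit $w$, put $\Psi_w(z)=n^{-1/2}\Sigma_SL_w\omega(z)$. Let $\beta$ be the larger of $q^{-1/2}$ and $\sup_{w,x\in\PP}\|\Psi_w(x)\|_1$.

Consider a point $x'$ from the definition of richness, and let $S'$ consist of $q$ nearby members of $S$. The trace distance formula for pure states gives $\|\Sigma_{S'}-\omega(x')^q\|_1\le2q^{-1/2}$. Moreover, $\omega^qL_w\omega=L_w(\omega^{q+1})/(q+1)$ has norm at most $2\sqrt{n/(q+1)}$ at $x'$. Hence
\begin{equation}
\|\Psi_w(x')\|_1\le6q^{-1/2}.
\label{eq:cluster}
\end{equation}

Next let $z$ have height $0<y\le R_0$. Replace each $\zeta_i$ by $\operatorname{Re}\zeta_i+s\operatorname{Im}\zeta_i/y$. Then $\Psi_w$ becomes an entire function of $s$, and $s=iy$ corresponds to $z$. This function is bounded by $\beta$ for real $s$. By Eq.~\eqref{eq:complexbound}, it is bounded by $q^8\le\beta q^9$ on the strip $0\le\operatorname{Im}s\le R_0$. The three-lines theorem yields
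\begin{equation}
\|\Psi_w(z)\|_1\le\beta\,q^{9y/R_0}.
\label{eq:threelines}
\end{equation}
Cauchy's estimate on circles of radius $R_0/\log q$ now shows that $\Psi_w$ is Lipschitz on $\PP$ with constant $e^9\beta\log q/R_0=\beta/(2r)$. With Eq.~\eqref{eq:cluster}, this gives $\beta\le6q^{-1/2}+\beta/2$, so $\beta\le12q^{-1/2}$.

Finally, integrate the derivative along the path from $o$ to $z$, which has length and height at most $R=R_0/36$. By Eq.~\eqref{eq:threelines},
\[
\|\Sigma_S[\omega(z)-\omega(o)]\|_1\le R\sqrt n\,\beta q^{1/4}\le\tfrac13q^{-1/4}\sqrt{\log q}.
\]
This is at most $1/8$ because $q\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:classes}
A $(5C_1/t)$-uniform configuration $Z$ can be partitioned into lists $S_1,\dots,S_{2k}$, each of which is still rich after any one member is removed.
\end{lemma}

\begin{proof}
Take a maximal $(r/2)$-separated subset of $\PP$. The open balls of radius $r/4$ around its points are disjoint. By uniformity and Eq.~\eqref{eq:params}, each ball holds at least $cNr^D\ge ce^\Lambda\log N/\Lambda^2$ members of $Z$. Each ball is also covered by at most $Cq^D$ small balls of radius $1/(q\sqrt n)$ centered in it.

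As long as more than $Cq^{D+1}$ members remain in a ball, one of its small balls holds $q+1$ of them. Since $q^{D+2}\le e^\Lambda$, $k=O(\log N)$ and $\Lambda\to\infty$, the number of members exceeds $2k(q+1)+Cq^{D+1}$. We can thus remove $2k$ disjoint clusters of size $q+1$ from each ball and give one to each list. Assign all remaining members to $S_{2k}$.
\end{proof}

\paragraph{\textbf{Approximate division.}}
We now amplify the constant error in Lemma~\ref{lem:absorb} to the error $\gamma=4^{-k}$. Write $Z\setminus i$ for $Z$ with its $i$-th member removed.

\begin{lemma}
\label{lem:divide}
Let $Z$ be $(5C_1/t)$-uniform. For each $o\in\PP$ there is an operator $G_o(z)$ on $N-1$ registers that is a polynomial in $\omega(z)$ with coefficients independent of $z$, is Hermitian for $z\in\PP$, and satisfies
\begin{align*}
\|G_o(z)\|_1&\le2&&\text{for }z\in\cB(o,R),\\
\|G_o(z)-G_{o'}(z)\|_1&\le8\gamma&&\text{for }z\in\cB(o,R)\cap\cB(o',R),\\
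\|G_o(z_i)-\Sigma_{Z\setminus i}\|_1&\le5\gamma&&\text{for }z_i\in\cB(o,R).
\end{align*}
\end{lemma}

\begin{proof}
Use the lists of Lemma~\ref{lem:classes}. Each $S_b$ has a member $s_b$ within $r+1/(q\sqrt n)\le R$ of $o$. Let $S_b^-$ be $S_b$ without $s_b$, and put
\[
Q_b(z)=\Sigma_{S_b}-\Sigma_{S_b^-}\omega(z)=\Sigma_{S_b^-}[\omega(s_b)-\omega(z)].
\]
Lemma~\ref{lem:absorb} gives $\|Q_b(z)\|_1\le1/4$ on $\cB(o,R)$. Let $U=S_1\cup\dots\cup S_k$, let $U'$ be the rest of $Z$, and define
\[
J_o(z)=\sum_{b=1}^k\Big[\prod_{a<b}Q_a(z)\Big]\Sigma_{S_b^-}\Big[\prod_{b<a\le k}\Sigma_{S_a}\Big].
\]
After multiplication by $\omega(z)$ the sum telescopes, so $J_o(z)\omega(z)=\Sigma_U-\prod_{b\le k}Q_b(z)$. On $\cB(o,R)$ we therefore have
\[
\|J_o\|_1\le2,\qquad\|J_o\omega-\Sigma_U\|_1\le\gamma.
\]
Define $J_o'$ in the same way from $S_{k+1},\dots,S_{2k}$, so that $\|J_o'\omega-\Sigma_{U'}\|_1\le\gamma$. Set $G_o=J_o\Sigma_{U'}$ and $G_o'=\Sigma_UJ_o'$.

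The first bound is immediate. On $\cB(o,R)\cap\cB(o',R)$, both $G_o$ and $G_{o'}'$ are within $2\gamma$ of $J_oJ_{o'}'\omega$. Hence $\|G_o-G_{o'}'\|_1\le4\gamma$. Using this also with $o=o'$ proves the second bound.

If $z_i$ belongs to $U'$, then $G_o(z_i)=J_o(z_i)\omega(z_i)\Sigma_{U'\setminus i}$ is within $\gamma$ of $\Sigma_{Z\setminus i}$. If $z_i$ belongs to $U$, the same holds for $G_o'(z_i)$, which is within $4\gamma$ of $G_o(z_i)$.
\end{proof}

\paragraph{\textbf{A polynomial potential.}}
Fix a Hermitian operator $\Xi$ on the $N$ registers with operator norm at most one, and write $\phi(A)=\Tr(\Xi A)$.

\begin{lemma}
\label{lem:potential}
Let $Z$ be $(5C_1/t)$-uniform. There is $p\in\cP_\tau$ with $\|p\|_*\le N^C$ such that, for all $i$ and $a$,
\[
\big|\phi\big(\Sigma_{Z\setminus i}L_a\omega(z_i)\big)-L_ap(z_i)\big|\le N^{-3}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an almost exact one-form.}
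Define the real one-form $\alpha^o=\phi(G_o\,d\omega)$ on $\PP$. It is exact, since $G_o$ is a polynomial in $\omega$ and the product is commutative. Its components $\alpha_a^o=\phi(G_oL_a\omega)$ are polynomials in the entries of $z$. By Eq.~\eqref{eq:complexbound}, they are bounded by $2\sqrt nq^8$ on $\cB(o,R)$.

Take a smooth partition of unity $\{\chi_o\}$, indexed by a finite net, with $\chi_o$ supported in $B(o,R/4)$ and $\sum_o|\nabla\chi_o|\le C/R$. Put $\alpha=\sum_o\chi_o\alpha^o$, with components $\alpha_a=\sum_o\chi_o\alpha_a^o$. Lemma~\ref{lem:divide} gives
\begin{align}
|\alpha_a-\alpha_a^o|&\le16\sqrt n\,\gamma\quad\text{on }B(o,R),\label{eq:patch}\\
\big|\alpha_a(z_i)-\phi\big(\Sigma_{Z\setminus i}L_a\omega(z_i)\big)\big|&\le10\sqrt n\,\gamma.\label{eq:atpoints}
\end{align}
Since $\sum_od\chi_o=0$, we have $d\alpha=\sum_od\chi_o\wedge(\alpha^o-\alpha)$, so $|d\alpha|\le C\sqrt n\gamma/R$. The space $\PP\cong\mathbb{CP}^{d-1}$ has no nonzero harmonic one-forms. The Hodge decomposition therefore provides a smooth function $f$ with
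\begin{equation}
\|\alpha_a-L_af\|_2\le C\|d\alpha\|_2\le N^C\gamma.
\label{eq:hodge}
\end{equation}

\emph{Step 2: high frequencies are small.}
Let $\mathsf T$ be the average of $e^{sL_b}$ over uniform $b\in[g]$ and uniform $s\in[-1/\tau,1/\tau]$. On $\mathcal H_\ell$ with $\ell>\tau$, we have $\lambda_\ell\ge\tau^2$ and $0\le-L_b^2\le\lambda_\ell$. The inequality $1-\sin u/u\ge\frac17\min\{u^2,1\}$ then gives, on this space,
\[
1-\mathsf T\ge\frac1{7g}\sum_b\frac{-L_b^2}{\lambda_\ell}=\frac1{7g}.
\]
Consequently $\|P_{>\tau}\alpha_a\|_2\le(7g)^j\|(1-\mathsf T)^j\alpha_a\|_\infty$.

Fix $x$, and pick $o$ in the net with $\theta(x,o)\le R/4$. The value $(1-\mathsf T)^j\alpha_a(x)$ is an average of $j$-fold mixed differences of
\[
(\zeta_1,\dots,\zeta_j)\mapsto\alpha_a\big(e^{\zeta_jT_{b_j}}\cdots e^{\zeta_1T_{b_1}}\cdot x\big),
\]
taken between $\zeta_i=0$ and real $\zeta_i=s_i$ with $|s_i|\le1/\tau$. Since $j/\tau\le R/2$, all points involved lie in $B(o,R)$. By Eq.~\eqref{eq:patch}, replacing $\alpha_a$ with $\alpha_a^o$ changes each difference by at most $2^j\cdot16\sqrt n\gamma$.

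The mixed difference of $\alpha_a^o$ is holomorphic in $(s_1,\dots,s_j)$ and vanishes whenever some $s_i=0$. It is bounded by $2^j\cdot2\sqrt nq^8$ on the polydisc $|s_i|\le R/(2j)$. The Schwarz lemma in each variable bounds it by $2\sqrt nq^8(4j/(\tau R))^j$ for $|s_i|\le1/\tau$. Using Eq.~\eqref{eq:params} and $k=2gj$, we obtain
\begin{equation}
\|P_{>\tau}\alpha_a\|_2\le16\sqrt n\,(14g)^j4^{-k}+2\sqrt nq^8\Big(\frac{28gj}{\tau R}\Big)^j\le N^Ce^{-j}.
\label{eq:highfreq}
\end{equation}

\emph{Step 3: a pointwise bound.}
Set $p=P_{\le\tau}f$. Then $\alpha_a-L_ap=P_{>\tau}\alpha_a+P_{\le\tau}(\alpha_a-L_af)$. By Eqs.~\eqref{eq:hodge} and~\eqref{eq:highfreq}, its $L^2$ norm is at most $N^Ce^{-j}$. In particular, $\|p\|_*\le N^C$.

The function $\alpha_a$ is bounded by $N^C$ and is $N^C$-Lipschitz, by Cauchy's estimate for the $\alpha_a^o$. The same holds for $L_ap$, by $\|L_ap\|_\infty\le(\dim\cP_\tau)^{1/2}\|L_ap\|_2$ and Eq.~\eqref{eq:bernstein}. A function $F$ whose size and Lipschitz constant are at most $K$ satisfies $\|F\|_2^2\ge c\|F\|_\infty^{D+2}K^{-D}$, as one sees by integrating near a maximum of $|F|$. Hence
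\[
\|\alpha_a-L_ap\|_\infty\le N^Ce^{-2j/(D+2)}.
\]
The exponent $C$ depends only on $d$. Choosing $C_3$ large and using Eq.~\eqref{eq:atpoints} proves the lemma.
\end{proof}

\paragraph{\textbf{Completion of the proof.}}
Let $X_h$ be the configuration of $\cE_h$, and join $X_0$ to $X_1$ by a chain from Lemma~\ref{lem:chain}. Consider a step from $Z$ to $Z'=(e^{v_i}\cdot z_i)_i$ with $|v_i|\le\delta:=2^{1-l}\delta_0$. Take $p$ from Lemma~\ref{lem:potential}. Since $Z$ and $Z'$ are both $\tau$-designs, Eq.~\eqref{eq:taylor} gives $\sum_iL_{v_i}p(z_i)=O_N(\delta^2)$. Here $O_N$ hides a constant that is independent of $l$ and of the step. It follows that
\[
|\phi(\Sigma_{Z'})-\phi(\Sigma_Z)|=\Big|\sum_i\phi\big(\Sigma_{Z\setminus i}L_{v_i}\omega(z_i)\big)\Big|+O_N(\delta^2)\le gN^{-2}\delta+O_N(\delta^2).
\]
Sum over the $2^l$ steps, let $l\to\infty$, and maximize over $\Xi$. The result is
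\begin{equation}
\|\Sigma_{X_0}-\Sigma_{X_1}\|_1\le2g\delta_0N^{-2}\le1/N.
\label{eq:close}
\end{equation}

Now let $M\le nN/4$. A tester who holds $\Sigma_{X_h}$ can simulate $M$ random-access samples, by drawing uniform labels and handing out stored copies. The simulation fails only if some label is drawn more than $n$ times. This event has the same probability under both hypotheses, at most $N(e/4)^n\le1/N$ by Eq.~\eqref{eq:params}. The trace distance between the two $M$-sample states is therefore at most $1/(2N)+1/N\le2/N$. The two conditional errors of any test sum to at least $1-2/N$, which proves Theorem~\ref{thm:converse} with $c_1=c_*/8$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:achieve}}
\label{app:achieve}

In the analysis of the test, constants may also depend on $\kappa$. Let $\mu_h$ be the empirical measure of $\cE_h$, let $\nu=\mu_0-\mu_1$, and let $\Gamma_s=\binom{s+d-1}{d-1}\asymp s^{D/2}$. Define the Berezin transform
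\[
B_s\nu(o)=\Gamma_s\int(\Tr ox)^s\,\nu(dx).
\]
It is $\Gamma_s$ times the expectation, in the state $o^{\otimes s}$, of the difference between the $s$-th moment operators. Since $\cos^{2s}\theta\le e^{-s\theta^2}$, Lemma~\ref{lem:transport}(a) gives
\begin{equation}
0\le B_s\mu_h\le C\qquad(1\le s\le t^2).
\label{eq:berezinupper}
\end{equation}

\paragraph{\textbf{The signal at order $s$.}}
By Kantorovich duality, there is a $1$-Lipschitz function $f$ with $\nu(f)\ge\kappa/t$. Equation~\eqref{eq:jackson} gives $\|f-K_uf\|_\infty\le C/u$, where $K_u$ acts as an integral operator. Choose $u=\lceil Ct\rceil\ge t$ so large that $\nu(K_uf)\ge\kappa/(2t)$. The polynomial $p=K_uf-K_tf\in\cP_u$ has $\|p\|_\infty\le C/t$. Since $\nu$ annihilates $\cP_t$, it also has $\nu(p)\ge\kappa/(2t)$. Hence $\|P_{\le u}\nu\|_2\ge c$.

By the Funk--Hecke formula and the Rodrigues formula for Jacobi polynomials, $B_s$ acts on $\mathcal H_\ell$ as the scalar
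\[
\prod_{i=0}^{\ell-1}\frac{s-i}{s+d+i}.
\]
For $\ell\le u\le s/2$, this is at least $e^{-2u(2u+d)/s}$. We conclude that
\begin{equation}
\|B_s\nu\|_2^2\ge c\,e^{-Ct^2/s}\qquad(s\ge2u).
\label{eq:signal}
\end{equation}

\paragraph{\textbf{Parameters.}}
Let $n=\lceil C_5n_\star\rceil$, with $C_5\ge1$ chosen below. Set $m=\max\{2,CN/\Gamma_n\}$, with $C$ as in Eq.~\eqref{eq:berezinupper}. We have $N/\Gamma_n\le CNt^{-D}\log^DN\le Ce^{(D+1)\Lambda}$. Thus $\log(4m)\le C_4\Lambda$, with $C_4$ independent of $C_5$. Put
\[
c_4=\frac1{24C_4},\qquad j=\max\Big\{1,\Big\lfloor\frac{c_4\log N}\Lambda\Big\rfloor\Big\},\qquad s=nj.
\]
Then $s\ge c_4C_5t^2/(2\log N)$, and $s=O(t^2/\log N)$, so $s\le t^2$. Recall that $\log N\le c_0t$. By Eqs.~\eqref{eq:nlarge} and~\eqref{eq:signal}, a large choice of $C_5$ ensures
\[
n\ge8\log N,\qquad s\ge2u,\qquad\|B_s\nu\|_2^2\ge cN^{-1/8}.
\]

\paragraph{\textbf{The measurement.}}
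Let $\cO\subset\PP$ be a maximal $(b/\sqrt n)$-separated set, with $b$ a large constant. Then $|\cO|\ge c\Gamma_n\ge cN/m$. The Gram matrix of the corresponding $n$-copy state vectors has off-diagonal absolute row sums at most $C\sum_{i\ge1}i^De^{-i^2b^2/2}\le1$. Hence $\sum_{o\in\cO}o^{\otimes n}\le2I$. These properties survive a rotation of $\cO$. By averaging over rotations, we may also assume
\begin{equation}
\frac1{|\cO|}\sum_{o\in\cO}|B_s\nu(o)|^2\ge\|B_s\nu\|_2^2\ge cN^{-1/8}.
\label{eq:centers}
\end{equation}

If $M\ge2nN$, every label occurs at least $n$ times, except with probability $Ne^{-n/4}\le1/N$. This event depends only on the labels. Measure $n$ copies from each label with the effects $\frac12o^{\otimes n}$, $o\in\cO$, and the complementary effect. Let $Y_o$ be the number of labels that give the outcome $o$. These counts do not depend on the hidden bijection, so they are functions of $N$ independent outcomes, one for each component.

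Under $H_h$, the count $Y_o$ is a sum of independent Bernoulli variables with means $a_i^{(h)}=\frac12(\Tr ox_i^{(h)})^n$. They satisfy
\begin{equation}
\sum_ia_i^{(h)}\le m,\qquad
\Delta_o:=\sum_i\big[(a_i^{(0)})^j-(a_i^{(1)})^j\big]=\frac N{2^j\Gamma_s}B_s\nu(o).
\label{eq:powersum}
\end{equation}
We construct a statistic $T$ that changes by at most $C$ when one outcome changes and has
\begin{equation}
\mathbb E_0T-\mathbb E_1T\ge cN^{3/4}.
\label{eq:gap}
\end{equation}

\paragraph{\textbf{The case $\Lambda>c_4\log N$.}}
Here $j=1$ and $s=n$. Take $T=\sum_oB_n\nu(o)Y_o$. Its increments are bounded by Eq.~\eqref{eq:berezinupper}. By Eqs.~\eqref{eq:centers} and~\eqref{eq:powersum}, the gap between its means is
\[
\frac N{2\Gamma_n}\sum_o|B_n\nu(o)|^2\ge cN^{7/8}.
\]

\paragraph{\textbf{The case $\Lambda\le c_4\log N$.}}
Let $V_o$ be the total variation distance between the two laws of $Y_o$. We bound it below through the logarithm of the generating function, a device also used in Ref.~\cite{DKS}. Put
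\[
\Phi_h(\zeta)=\mathbb E_h(1+\zeta)^{Y_o}=\prod_i\big(1+\zeta a_i^{(h)}\big).
\]
For $|\zeta|=1/m$, the Cauchy--Schwarz inequality and $\mathbb E_h(1+1/m)^{2Y_o}\le e^3$ give $|\Phi_0-\Phi_1|\le C\sqrt{V_o}$. On the same circle, the power series of $\log\Phi_h$ converges and has modulus at most $4/3$. Therefore $|\log\Phi_0-\log\Phi_1|\le C|\Phi_0-\Phi_1|$.

The coefficient of $\zeta^j$ in $\log\Phi_0-\log\Phi_1$ is $(-1)^{j-1}\Delta_o/j$. Cauchy's estimate gives $|\Delta_o|\le Cjm^j\sqrt{V_o}$. Since $s\le t^2$, we have $N/\Gamma_s\ge c$. Equation~\eqref{eq:powersum} and $j\le2^j$ then give
\[
V_o\ge c(4m)^{-2j}|B_s\nu(o)|^2.
\]
Choose a set $A_o$ of count values with $\Pr_0[Y_o\in A_o]-\Pr_1[Y_o\in A_o]=V_o$, and take $T=\sum_o\mathbf 1[Y_o\in A_o]$. Changing one outcome affects at most two counts. In the present case $j\Lambda\le c_4\log N$, so $(4m)^{2j+1}\le e^{3jC_4\Lambda}\le N^{1/8}$. By Eq.~\eqref{eq:centers},
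\[
\mathbb E_0T-\mathbb E_1T=\sum_oV_o\ge c(4m)^{-2j}\,\frac Nm\,N^{-1/8}\ge cN^{3/4}.
\]

This proves Eq.~\eqref{eq:gap} in both cases. Compare $T$ with the midpoint of its two means. By McDiarmid's inequality~\cite{McD}, either conditional error is at most $e^{-c\sqrt N}\le1/N$. Adding the probability that some label is too rare gives $\Pe\le2/N$.

\paragraph{\textbf{Existence of separated pairs.}}
As in Ref.~\cite{YZ}, we rotate a small design at random. We use Theorem~2.2 of Ref.~\cite{EMO}, applied to $\PP$: there is $C$ such that an equal-weight $t_1$-design with $N'$ points exists for every $N'\ge Ct_1^D$.

Choose $t_1\le Ct$ such that $\tau:=\lfloor c_3t_1\rfloor\ge t$. Let $N_0=O(t^D)$ be the resulting size threshold. Write any $N\ge N_0$ as $aN_0+N'$ with $N_0\le N'<2N_0$. Let $Z$ be the union of $a$ copies of one $N_0$-point $t_1$-design and a single $N'$-point $t_1$-design. Then $Z$ is a $t_1$-design of size $N$ with at most $3N_0$ distinct members.

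Balls of radius $(6N_0)^{-1/D}$ around these members cover at most half of $\PP$. Averaging over a Haar-random unitary $U$ therefore shows that, for some $U$,
\begin{equation}
\frac1N\sum_i\min_l\theta(U\cdot z_i,z_l)\ge\tfrac12(6N_0)^{-1/D}\ge\frac{2\kappa_d}t.
\label{eq:nearest}
\end{equation}

It remains to make the members distinct. If $z_i=z_l$ with $i\ne l$, move these two members a distance $\delta$ in opposite directions along a geodesic. Equation~\eqref{eq:taylor} shows that the defect is then $O(\delta^2)$. Lemmas~\ref{lem:transport}(b) and~\ref{lem:newton} restore the $\tau$-design property with a displacement $O(\delta^2)$. For small $\delta$, this separates the chosen pair and creates no new coincidence. Finitely many such steps give a $\tau$-design $X_0$ of distinct states, as close to $Z$ as we wish.

The configurations $X_0$ and $X_1=U\cdot X_0$ are $t$-designs and satisfy Eq.~\eqref{eq:nearest} with $\kappa_d/t$ on the right. In particular, $W_1\ge\kappa_d/t$.\hfill$\square$

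\section{Proofs of the corollaries}
\label{app:cor}

\paragraph{\textbf{Proof of Corollary~\ref{cor:main}.}}
For the upper bound, take $N=\lceil C_dt^D\rceil$ in Theorem~\ref{thm:achieve}. Then $\log N\asymp\log t$ and $\Lambda\asymp\log\log t$. Since $D+2=2d$, the quantity $Nn_\star$ has the order in Eq.~\eqref{eq:headline}.

For the lower bound, first let $N\le t^{4d}$. Then $N\ge ct^D$, $\log N\le4d\log t$ and $\Lambda\ge\log\log t-C$. Theorem~\ref{thm:converse} gives $M_\epsilon\ge ct^{2d}\log\log t/\log^2t$ for large $t$.

Now let $N>t^{4d}$. Both ensembles have average state $I/d$, so $\sum_\Pi\Omega_{h,\Pi}=(I/d)^{\otimes M}$. The patterns with a repeated label have total probability at most $M^2/(2N)$. The remaining term is $(I/d)^{\otimes M}$ minus the terms for these patterns. Hence
\[
\sum_\Pi\|\Omega_{0,\Pi}-\Omega_{1,\Pi}\|_1\le\frac{2M^2}N.
\]
For $M\le t^{2d}\log\log t/\log^2t$, this tends to zero. By Eq.~\eqref{eq:bayes}, $\Pe$ then tends to $\min\{\eta_0,\eta_1\}>\epsilon$, uniformly over all such pairs.\hfill$\square$

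\paragraph{\textbf{Proof of Corollary~\ref{cor:controlled}.}}
The lower bound follows the approach of Ref.~\cite{YZ}. Order the designs as in Lemma~\ref{lem:transport}(c), and reveal the bijection to the tester. For any allocation of $M$ samples, the two hypotheses become pure product states with overlap at least $\cos^M(2C_1/t)$. The Helstrom formula then forces $M=\Omega(t^2)$.

For the upper bound, use the pair $X_0,X_1$ from Appendix~\ref{app:achieve}. The distance from a state of $X_1$ to the nearest state of $X_0$ has mean at least $\kappa_d/t$. It is at most $2C_1/t$ by Lemma~\ref{lem:transport}(c). So this distance is at least $\kappa_d/(2t)$ for a fraction $\kappa_d/(4C_1)$ of the states. Among $O(\log(1/\epsilon))$ labels, at least one carries such a state under $H_1$, except with probability $\epsilon/2$.

The covariant measurement on $n$ copies estimates a pure state with mean infidelity $(d-1)/(n+d)$~\cite{Hayashi}. By Markov's inequality, $O_{d,\epsilon}(t^2)$ copies of each chosen label locate all their states to within $\kappa_d/(5t)$, except with probability $\epsilon/2$. Decide $H_1$ exactly when some estimate is farther than $\kappa_d/(4t)$ from every state of $X_0$. The error is at most $\epsilon$.\hfill$\square$

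\end{document}
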